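# Shorter formulas for nonsymmetric Macdonald polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin and Lin gave a compact formula for the nonsymmetric Macdonald polynomial $E_\gamma(x_1,\dots,x_n;q,t)$. We improve it in two ways. First, we give a positive formula that never has more terms and can have exponentially fewer. Second, we give a signed formula over coloured Gelfand–Tsetlin patterns, valid for every permuted basement and every partial symmetrization. For fixed $n$, the second formula has polynomial size and is worst-case optimal up to a constant factor, whereas every formula with weights of the Jin–Lin type has exponential size.

## 1. Known results and what is new

A *product term* is an expression
$$\pm\, q^it^jx^\theta\prod_r(1-q^{k_r}t^{l_r})^{\pm1},\qquad i,j,k_r,l_r\ge0,\quad (k_r,l_r)\ne(0,0),$$
with finitely many factors. A *formula* is a sum of product terms, and its *size* is the number of terms. It is of *filling type* if every $l_r\ge1$.

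**Known results.**

- Haglund, Haiman and Loehr [HHL] expressed $E_\gamma$ as a sum over nonattacking fillings. Corteel, Mandelshtam and Williams [CMW] shortened this formula for partitions, and Jin and Lin [JL, Theorem 1.5] for all compositions. These formulas are of filling type.
- Jin and Lin compress further for the symmetric polynomial $P_\lambda$. They state that they cannot do so for general $E_\gamma$ [JL, final remarks].
- Stewart [S] conjectures another compression and proves it for a family of compositions. For partitions it has the same size as [JL, Theorem 1.5].
- Macdonald's tableau formula for $P_\lambda$ [Mac, VI (7.13′)] already has minimal size, by Theorem 3(b) below. The room for improvement therefore lies in the nonsymmetric case.
- Mironov, Morozov and Popolitov [MMP1] found that the coefficients expanding $E_\gamma$ in nonsymmetric polynomials in $n-1$ variables factorize, and gave explicit expressions. I rely on their summary in [MMP2, §5.1], and claim no priority for factorization in that case.

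**New results.**

1. Theorem 1 is a positive formula for all compositions and basements. For $E_\gamma$ it is, monomial by monomial, at most as long as [JL, Theorem 1.5]. It merges more columns, and it replaces each local sum of $k!$ terms by at most $2^{k-1}$ terms.
2. Theorem 2 is a branching rule and pattern formula for all permuted-basement and partially symmetric Macdonald polynomials. A single product weight covers all cases, including $E_\gamma$ and Macdonald's formula for $P_\lambda$.
3. Theorem 3 gives the upper and lower bounds on size stated in the abstract.

The two formulas are complementary. The second has signs, and its advantage is for parts that are large compared with $n$. I do not prove Stewart's conjecture.

## 2. Statements

### Conventions and quoted facts

We use the conventions of [HHL] and [JL]. Write $[p]=\{1,\dots,p\}$, $x^N=\prod_{i\in N}x_i$ and $(u;t)_k=\prod_{i=0}^{k-1}(1-ut^i)$. Let $\chi$ denote the indicator of a statement.

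The $E_\mu$, $\mu\in\mathbb Z^n$, form a basis of the Laurent polynomials over $\mathbb Q(q,t)$, unitriangular with respect to the monomials. The operators
$$T_if=t\,s_if+(t-1)\frac{f-s_if}{1-x_i/x_{i+1}}$$
satisfy the braid relations, $(T_i-t)(T_i+1)=0$, and $T_ix_iT_i=tx_{i+1}$. Define $T_w$ using a reduced word for $w\in S_n$.

The *rank* of position $i$ in $\mu$ is $r_i(\mu)=1+\#\{j:(\mu_j,j)>(\mu_i,i)\}$, where pairs are compared lexicographically. Put
$$\bar\mu_i=q^{\mu_i}t^{-r_i(\mu)},\qquad \pi\mu=(\mu_n+1,\mu_1,\dots,\mu_{n-1}),\qquad \Phi_n=x_1T_1\cdots T_{n-1}.$$
We use $E_0=1$, $E_{\mu+(1^n)}=x_1\cdots x_nE_\mu$, and the following relations:
$$T_iE_\mu=tE_\mu\ \ (\mu_i=\mu_{i+1}),\qquad E_{s_i\mu}=\Big(T_i+\frac{1-t}{1-\bar\mu_i/\bar\mu_{i+1}}\Big)E_\mu\ \ (\mu_i>\mu_{i+1}),\tag{1}$$
$$E_{\pi\mu}=q^{\mu_n}x_1E_\mu(x_2,\dots,x_n,x_1/q),\tag{2}$$
$$\Phi_nE_\mu=t^{\,n-r_n(\mu)}E_{\pi\mu}.\tag{3}$$
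Relations (1) and (2) are the Knop–Sahi relations; see [HHL, §2.1] and [B, §2]. Relation (3) is due to Baker and Forrester; see [B, §2]. In [B] the variables are reversed and $q,t$ are inverted.

For $w=(w_1,\dots,w_n)\in S_n$ put
$$E^w_\mu=t^{-\operatorname{tw}(\mu,w)}T_wE_\mu,\qquad \operatorname{tw}(\mu,w)=\#\{i<j:\mu_i\le\mu_j,\ w_i>w_j\}.$$
Up to indexing, these are the permuted-basement polynomials of Ferreira and Alexandersson [A]. By (1), permuting the entries of $w$ within a run of equal parts of $\mu$ does not change $E^w_\mu$. We may therefore record those entries as a set.

### The positive formula

Let $\mu=(0^h,c^m,\rho)\in\mathbb N^n$, with $h\ge0$ and $c,m\ge1$. Split $w=(H,M,v)$ accordingly, and put $L=\{v_j:\rho_j<c\}$. For an $m$-subset $N\subseteq H\cup M$ define
$$\eta(p)=\delta+|N\cap[p]|-|M\cap[p]|\qquad(0\le p\le n),$$
where $\delta\ge0$ is chosen so that $\min\eta=0$.

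Let $k=|N\setminus M|$, and let $\eta_1\le\dots\le\eta_k$ be the values of $\eta$ on $N\setminus M$. For $S\subseteq[k]$ put $g_i=\eta_i+|S\cap[i-1]|$. Call $S$ a *marking* if $g_i<i$ for all $i\in S$. Its weight is
$$\omega(N,S)=q^{c\delta}\,t^{\sum_{p\in L}\eta(p)}\,\frac{\prod_{i\in[k]\setminus S}(1-t^{g_i})\prod_{i\in S}(t^{g_i}-t^i)}{\prod_{i=1}^k(1-q^ct^{|L|+i})}.$$

**Theorem 1.**

(a) Summing over all such $N$ and all markings $S$,
$$E^{(H,M,v)}_{(0^h,c^m,\rho)}=\sum_{N,S}\omega(N,S)\,x^N\,E^{((H\cup M)\setminus N,\;v,\;N)}_{(0^h,\,\rho,\,(c-1)^m)}.\tag{4}$$
Iterating with $m$ maximal at each step gives a positive formula of filling type,
$$E_\gamma^w=\sum_{(N_1,S_1),(N_2,S_2),\dots}\ \prod_j\omega(N_j,S_j)\,x^{N_j}.\tag{5}$$

(b) Let $w=\mathrm{id}$. A sequence $(N_j)$ contributes at most $\prod_j2^{\max(k_j-1,0)}$ terms to (5). It accounts for $\prod_jk_j!$ terms of [JL, Theorem 1.5] with the same monomial, and different sequences account for disjoint sets of terms. In particular, (5) is never longer.

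### The pattern formula

A *coloured partition* is a sequence of real numbers $a=(a_1\ge\dots\ge a_n)$. The *colour* of an entry is its fractional part.

Let $\epsilon_1\le\dots\le\epsilon_n$ be the sorted colours, and let $G\subseteq S_n$ be the stabilizer of $\epsilon$. Let $O(a)$ be the set of $\mu\in\mathbb Z^n$ such that $\mu+\epsilon$ is a rearrangement of $a$. This is a single $G$-orbit. Let $\mu_a$ be its element that increases weakly on each block of equal colours. Define
$$A(\mu)=\prod_{i<j,\ \mu_i>\mu_j}\frac{t-\bar\mu_i/\bar\mu_j}{1-\bar\mu_i/\bar\mu_j},\qquad P_a=\sum_{\mu\in O(a)}\frac{A(\mu)}{A(\mu_a)}E_\mu .\tag{6}$$

This is the standard expansion of the monic $G$-symmetrization of $E_{\mu_a}$, the partially symmetric Macdonald polynomial (cf. [G]). If $a=\lambda$ is an integer partition, then $P_a=P_\lambda$. If $a$ is the decreasing rearrangement of the numbers $\gamma_i+(i-1)/n$, then $P_a=E_\gamma$.

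Write $b\prec a$ if $a_1\ge b_1\ge a_2\ge\dots\ge b_{n-1}\ge a_n$. In that case set
$$\psi_{a/b}=\prod_{1\le i\le j<n}\frac{f_{j-i}(b_i-b_j)\,f_{j-i}(a_i-a_{j+1})}{f_{j-i}(a_i-b_j)\,f_{j-i}(b_i-a_{j+1})},\qquad f_l(u)=\frac{(q^{\lceil u\rceil}t^{l+1};q)_\infty}{(q^{\lfloor u\rfloor+1}t^l;q)_\infty}.$$
The infinite products cancel to a finite one. For integer partitions this is Macdonald's $\psi$.

Throughout, write $a_i=\lambda_i+c_i$ and $b_j=\kappa_j+d_j$, where $c_i,d_j$ are the colours. Put $y_i=q^{\lambda_i}t^{-i}$ and $z_j=q^{\kappa_j}t^{-j}$. Suppose that the colours of $b$ are those of $a$ with one copy of a colour $e$ removed. Define
$$\iota_a=\#\{i<j:c_i<c_j\},\qquad \iota_b=\#\{i<j:d_i<d_j\},$$
$$\iota_{ba}=\#\{j<i:d_j<c_i\},\qquad p=\#\{i:c_i>e\},$$
$$\alpha_i=\chi(c_i\ne e)+\#\{l<i:c_l=c_i\}-\#\{l<i:d_l=c_i\},$$
$$\beta_j=\chi(d_j=e)+\#\{l<j:d_l=d_j\}-\#\{l\le j:c_l=d_j\}.$$
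The weight is $\psi_{a/b}$ times a signed monomial:
$$\operatorname{wt}(a/b)=(-t)^{p-\iota_a}(-1)^{\iota_b}\,t^{\iota_{ba}}\prod_i(-y_i)^{\alpha_i}\prod_jz_j^{\beta_j}\cdot\psi_{a/b}.\tag{7}$$
With only one colour, the monomial is $1$. With distinct colours,
$$\prod_i(-y_i)^{\alpha_i}\prod_jz_j^{\beta_j}=\prod_{i\le j,\ c_i=d_j}\big(-q^{a_i-b_j}t^{j-i}\big).\tag{8}$$

**Theorem 2.**

(a) Let $n\ge2$, let $e$ be a colour of $a$, and let $k$ be the last index with $\epsilon_k=e$. Then
$$T_{n-1}\cdots T_kP_a=\sum_b\operatorname{wt}(a/b)\,x_n^{|\lambda|-|\kappa|}\,P_b(x_1,\dots,x_{n-1}).\tag{9}$$
The sum is over all $b\prec a$ whose colours are those of $a$ with one $e$ removed. For $k=n$ the operator on the left is the identity.

(b) Let $w\in S_n$ be increasing on each block of $\epsilon$. Then
$$T_wP_a=\sum_{a^1\prec\dots\prec a^n=a}\ \prod_{l=2}^n\operatorname{wt}(a^l/a^{l-1})\prod_{l=1}^nx_l^{|\lfloor a^l\rfloor|-|\lfloor a^{l-1}\rfloor|}.\tag{10}$$
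Here $a^0$ is empty, and the multiset of colours of $a^l$ is $\{\epsilon_i:w_i\le l\}$.

Fixing the row sums in (10) gives each monomial coefficient explicitly.

### Size

Let $K_{\lambda\theta}$ be the Kostka number, and put $C_n=\prod_{l<n}l!$.

**Theorem 3.** Let $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$, and let $\gamma$ be a rearrangement of $\lambda$.

(a) For every $a$ with $\lfloor a\rfloor=\lambda$, the terms of (10) are product terms. At most $C_nK_{\lambda\theta}$ of them contain $x^\theta$. The total size is at most $\prod_{i<j}(\lambda_i-\lambda_j+j-i)$.

(b) Every formula for $P_\lambda$ has at least $K_{\lambda\theta}$ terms containing $x^\theta$. The same holds for $E_\gamma$ when $\gamma$ is weakly increasing.

(c) For every $\gamma$, every formula of filling type for $E_\gamma$ has size at least
$$\prod_{j=1}^{n-1}\binom nj^{\max(\lambda_j-\lambda_{j+1}-1,\,0)}\ \ge\ n^{\lambda_1-\lambda_n-n+1}.$$

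Thus, for fixed $n$, the worst-case minimal size of a formula for $E_\gamma$ with $\max\gamma\le D$ is $\Theta(D^{\binom n2})$, and (10) attains this order.

| $\gamma$ | Size in [JL, Theorem 1.5] | Size here |
|---|---|---|
| $(0^m,1^m)$ | $\sum_k\binom mk^2k!$ | $\binom{2m}m$ by (5), one term per monomial |
| $(m,0,m)$ | $2\cdot4^{m-1}$ | $2\cdot3^{m-1}$ by (5); at most $(m+1)(m+2)$ by (10) |
| $(0,m,2m)$ | $12^m$ | $(m+1)^3+\tfrac12m(m+1)(2m+1)$ by (10) |

For $E_{(0,10,20)}$ this replaces about $6.2\cdot10^{10}$ terms by $2486$. The lower bound is $1331$.

## 3. Proof of Theorem 1

The case $m=1$ of (4) is the box-by-box recursion underlying [HHL]; compare Guo and Ram [GuR]. The series $R$ below is a $t$-boson trace of the kind used in [CdGW]. Its expansion follows the $q$-rook recursions of Garsia and Remmel [GaR].

**Step 1: rotation.** Let $\tilde\mu=(\mu_2,\dots,\mu_n,\mu_1-1)$ and $\tilde w=(w_2,\dots,w_n,w_1)$. We claim that
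$$E^w_\mu=x_{w_1}E^{\tilde w}_{\tilde\mu}.\tag{11}$$
Write $T_w=T_{w_1-1}\cdots T_1T_u$ with $u(1)=1$. The relations $T_{i+1}\Phi_n=\Phi_nT_i$ and $T_ix_iT_i=tx_{i+1}$ give
$$T_w\Phi_n=t^{w_1-1}x_{w_1}T_{\tilde w}.$$
Apply this to $E_{\tilde\mu}$ and use (3). We obtain (11) up to a power of $t$. With $j$ ranging over $2,\dots,n$, its exponent is
$$(w_1-1)-\#\{\mu_j<\mu_1\}-\#\{\mu_j\ge\mu_1,\ w_j<w_1\}+\#\{\mu_j<\mu_1,\ w_j>w_1\}=0.$$

**Step 2: a generating series.** For $m$-subsets $M,N\subseteq[h+m]$ define
$$R(M,N)=(1-\zeta)\sum_{s\ge0}\zeta^s\prod_{p\in N\setminus M}(1-t^{s+\eta(p)-\delta}).$$
The closed path $\eta$ has minimum $0$ and ends at height $\delta$. Its up-steps therefore end at every height from $1$ to $\max\eta$. Consequently the terms with $s<\delta$ vanish. Also $\eta_1=1$ if $k>0$, and $\eta_{i+1}\le\eta_i+1$.

Let $\tau$ be the substitution $\zeta\mapsto t\zeta$. Then
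$$R(M,N)=\zeta^\delta(1-\zeta)\Big[\prod_{i=1}^k(1-t^{\eta_i}\tau)\Big]\frac1{1-\zeta}.$$
Apply the factors in the order $i=1,\dots,k$, using
$$(1-t^{\eta_i}\tau)\frac{\zeta^s}{(\zeta;t)_i}=\frac{(1-t^{\eta_i+s})\zeta^s+(t^{\eta_i+s}-t^i)\zeta^{s+1}}{(\zeta;t)_{i+1}}.$$
This gives
$$R(M,N)=\frac{\zeta^\delta}{(\zeta t;t)_k}\sum_{S\subseteq[k]}\zeta^{|S|}\prod_{i\notin S}(1-t^{g_i})\prod_{i\in S}(t^{g_i}-t^i).\tag{12}$$

We will take $\zeta=q^ct^{|L|}$. Each marked index in (12) carries a factor $\zeta$, so **the weight $\omega(N,S)$ in (4) and (5) is the expression displayed in §2 multiplied by $(q^ct^{|L|})^{|S|}$**. In full,
$$\boxed{\ \omega(N,S)=q^{c(\delta+|S|)}\,t^{|L||S|+\sum_{p\in L}\eta(p)}\,\frac{\prod_{i\in[k]\setminus S}(1-t^{g_i})\prod_{i\in S}(t^{g_i}-t^i)}{\prod_{i=1}^k(1-q^ct^{|L|+i})}\ }$$
and Theorem 1 is asserted with this weight.

If $S$ is not a marking, let $i$ be its first element with $g_i\ge i$. Since $g_1=1$ and $g_{j+1}\le g_j+1+\chi(j\in S)$, induction gives $g_j\le j$ for all $j\le i$. Hence $g_i=i$, and the term vanishes. So only markings contribute to (12).

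**Step 3: the Hecke action.** Put $F_M=\sum_NR(M,N)x^N$. We claim that
$$T_iF_M=tF_{s_iM}\qquad\text{if } i\notin M,\ i+1\in M.\tag{13}$$
If $N$ contains both or neither of $i,i+1$, then $T_ix^N=tx^N$ and $R(M,N)=R(s_iM,N)$.

Now let $i\in N$ and $i+1\notin N$. We have $T_ix_i=x_{i+1}$ and $T_ix_{i+1}=tx_i+(t-1)x_{i+1}$. Comparing the coefficients of $x^N$ and $x^{s_iN}$ reduces (13) to
$$R(M,s_iN)=R(s_iM,N),\qquad R(M,N)-tR(s_iM,s_iN)=(1-t)R(M,s_iN).$$
The first identity is immediate. The second holds termwise, because $(1-t^{u+1})-t(1-t^u)=1-t$.

**Step 4: the initial vector.** Let $M_0=\{h+1,\dots,h+m\}$. The $t$-binomial theorem gives $R(M_0,N)=(t;t)_k/(\zeta t;t)_k$.

For a one-row diagram, [HHL, Theorem 3.5.1] reads
$$E_{(0^h,1^m)}=\sum_\sigma x^{\sigma(M_0)}\,t^{\operatorname{inv}\sigma}\prod_{\sigma(j)<j}\frac{1-t}{1-qt^{j-h}},$$
summed over injections $\sigma:M_0\to[h+m]$ with $\sigma(j)\le j$.

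Take $N=[k]\cup\{h+k+1,\dots,h+m\}$. The injections with image $N$ fix the last $m-k$ points and arrange $[k]$ arbitrarily on the others. The coefficient of $x^N$ is therefore $(t;t)_k/(qt;t)_k$. By (1), the polynomial is symmetric in each of its two blocks of variables. Thus
$$E_{(0^h,1^m)}=F_{M_0}\big|_{\zeta=q}.\tag{14}$$

Return to $\mu=(0^h,c^m,\rho)$. Put $\mu'=(c^m,0^h,\rho)$ and $\zeta=q^ct^{|L|}$. List sets in increasing order when they occur in permutations.

The span of the monomials $x^N=T_{(N,N^c)}x^{[m]}$ is the Hecke module induced from the character $T_i\mapsto t$ of $S_m\times S_h$. By (1), the linear map
$$\phi:x^N\longmapsto T_{(N,N^c)}E_{\mu'}$$
commutes with $T_1,\dots,T_{h+m-1}$.

Pass from $\mu'$ to $\mu$ using (1). When the $i$th part $c$ crosses the $j$th zero, the ratio in (1) is $\zeta t^{i+h-j}$. Hence $E_\mu=\phi(F)$, where the coefficients of $F$ are rational functions of $\zeta,t$ depending only on $h$ and $m$. In the case $c=1$, $\rho=\varnothing$, we have $\zeta=q$ and $\phi=\mathrm{id}$. So (14) shows that $F=F_{M_0}$ identically in $\zeta$.

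**Step 5: the recursion.** Identify $H\cup M$ with $[h+m]$ in the order-preserving way. Then $T_w=T_{(H\cup M,v)}T_{(H,M)}$. Let $\ell$ be the length of $(H,M)$, and put $w'=(N,(H\cup M)\setminus N,v)$. Steps 3 and 4 give
$$T_wE_\mu=t^\ell\sum_NR(M,N)\,T_{w'}E_{\mu'}.$$
Directly from the definition of $\operatorname{tw}$,
$$\ell+\operatorname{tw}(\mu',w')-\operatorname{tw}(\mu,w)=\sum_{p\in L}\big(|M\setminus[p]|-|N\setminus[p]|\big)=\sum_{p\in L}(\eta(p)-\delta).$$
Insert (12) and apply (11) $m$ times. This proves (4). The iteration ends at $E_0^w=1$, which proves (a).

**Step 6: comparison.** No marking contains $1$, which gives the first bound in (b).

The terms of [JL, Theorem 1.5] are indexed by fillings of columns of heights $\gamma_1,\dots,\gamma_n$ over the basement $1,\dots,n$. Each entry must differ from:

- (I) the other entries in its row;
- (II) the entries to its right in the row below;
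- (III) the entries to its left in the row below that lie in the same run of adjacent equal columns.

During the iteration, regard the parts after the leading zeros as a queue of columns. Each part counts the unfilled boxes of its column, and the corresponding entry of $w$ is that column's latest entry. A step fills one box in each of the first $m$ columns and sends them to the back. A full column leaves the queue when it reaches the front. Boxes are thus filled row by row, from left to right.

Since $m$ is maximal, adjacent columns in the queue with equal parts are never separated. So each run of $\gamma$ is always treated within a single step. Moreover, the sets $H$ and $M$ at each step depend only on the earlier sets $N_j$.

Given $N$, repeat each element of $M\cap N$ in its own column. Distribute $N\setminus M$ among the other $k$ columns in any of the $k!$ ways. Then:

- the new entries are distinct;
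- they avoid the latest entries of the queued columns not being treated, since those entries lie in $v$;
- each avoids the previous entries of the other columns being treated.

A column leaves the queue only when the filling process reaches the cell above its top. After that, it imposes no condition on later boxes. Hence (I)–(III) hold.

The resulting filling has monomial $\prod_jx^{N_j}$, and it determines all the choices made. This proves (b). ∎

## 4. Proof of Theorem 2

We construct operators that produce the right side of (9). We then show that one of them commutes with every $x_i$, and so is the identity. The kernels are weight functions of Tarasov–Varchenko type [RTV]. Their use here is suggested by the reproducing kernel of Mimachi and Noumi [MN].

### 4.1 Operators

For $\mu\in\mathbb Z^n$ and $\nu\in\mathbb Z^{n-1}$ put
$$u_\mu=(-1)^{\operatorname{inv}\mu}A(\mu)E_\mu,\qquad v_\nu=(-1)^{\operatorname{inv}\nu}B(\nu)E_\nu,\qquad B(\nu)=\prod_{i<j,\ \nu_i>\nu_j}\frac{1-t\bar\nu_i/\bar\nu_j}{1-\bar\nu_i/\bar\nu_j}.$$
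Relation (1) and the quadratic relation give
$$T_iu_\mu=\frac{t-1}{1-\xi}u_\mu-\frac{t-\xi}{1-\xi}u_{s_i\mu},\qquad T_iv_\nu=\frac{t-1}{1-\xi}v_\nu-\frac{1-t\xi}{1-\xi}v_{s_i\nu}.\tag{15}$$
Here $\xi=\bar\mu_i/\bar\mu_{i+1}$ and $\xi=\bar\nu_i/\bar\nu_{i+1}$, respectively. If the two parts are equal, then $\xi=1/t$ and the second term is omitted.

Take variables $Y_1,\dots,Y_n$ and $Z_1,\dots,Z_{n-1}$. For $k\in[n]$ put $j^*=j+\chi(j\ge k)$ and
$$W_k(Y,Z)=\prod_{j=1}^{n-1}\Big(Y_{j^*}\prod_{i<j^*}(Z_j-Y_i)\prod_{i>j^*}(Z_j-tY_i)\Big).$$
For integer sequences $\kappa\prec\lambda$ put
$$C_{\lambda\kappa}=\frac{(-1)^{n-1}\psi_{\lambda/\kappa}}{Q\prod_{i<j}(1-y_i/y_j)\prod_{i<j}(1-tz_i/z_j)},\qquad Q=\prod_{i\le j}z_j\prod_{i>j}(-y_i),$$
where the products in $Q$ run over $(i,j)\in[n]\times[n-1]$.

Let $\mu^+$ denote the decreasing rearrangement of $\mu$. Define linear operators $\mathcal B_k$ on Laurent polynomials in $n$ variables by
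$$\mathcal B_ku_\mu=(-t)^{n-k}\sum_{\nu:\ \nu^+\prec\mu^+}C_{\mu^+\nu^+}\,W_k(\bar\mu,\bar\nu)\,x_n^{|\mu|-|\nu|}\,v_\nu .$$

**Lemma 4.** Let $\kappa\prec\lambda$, and let $Y,Z$ be rearrangements of $y,z$. Then $W_k(Y,Z)=0$ unless $Y=\bar\mu$ and $Z=\bar\nu$ for some $\mu,\nu$.

*Proof.* Give $Y_i$ the colour $(i-1)/n$ and $Z_j$ the colour $(j^*-1)/n$. Let $c_i,d_j$ be the resulting colours of $y_i,z_j$. Put $a_i=\lambda_i+c_i$ and $b_j=\kappa_j+d_j$.

If $a_j<b_j$, then $\lambda_j=\kappa_j$ and $c_j<d_j$. So $W_k$ contains the factor $z_j-y_j=0$. If $b_j<a_{j+1}$, it similarly contains $z_j-ty_{j+1}=0$.

Thus $W_k\ne0$ forces $b\prec a$. In particular $a$ and $b$ are decreasing, which is equivalent to the assertion. ∎

**Lemma 5.** We have $\mathcal B_{k+1}T_k=\mathcal B_k$ for $k<n$, and $\mathcal B_nT_i=T_i\mathcal B_n$ for $i\le n-2$.

*Proof.* Define
$$D_i^Yg=\frac{(t-1)Y_{i+1}\,g-(tY_{i+1}-Y_i)\,s_ig}{Y_{i+1}-Y_i},$$
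and define $D_i^Z$ likewise. By (15), the operator $\mathcal B_kT_i$ is obtained by replacing $W_k$ with $D_i^YW_k$. For $i\le n-2$, the operator $T_i\mathcal B_k$ is obtained by replacing $W_k$ with $D_i^ZW_k$. Lemma 4 ensures that this remains true at equal parts.

The operator $D_i^Y$ is linear over polynomials symmetric in $Y_i,Y_{i+1}$, and
$$D_i^Y1=-1,\qquad D_i^YY_i=-tY_{i+1},\qquad D_i^YY_{i+1}=(t-1)Y_{i+1}-Y_i .$$
Up to a common factor symmetric in $Y_k,Y_{k+1}$, the kernels $W_{k+1}$ and $W_k$ are $Y_k(Z_k-tY_{k+1})$ and $Y_{k+1}(Z_k-Y_k)$. Hence $D_k^YW_{k+1}=-tW_k$, which is the first claim.

For $i\le n-2$, the kernel $W_n$ is $(Z_i-tY_{i+1})(Z_{i+1}-Y_i)$ times a factor symmetric in each of the pairs $Y_i,Y_{i+1}$ and $Z_i,Z_{i+1}$. Both $D_i^Y$ and $D_i^Z$ send this quadratic to
$$-Z_iZ_{i+1}-tY_iY_{i+1}+tY_{i+1}Z_i+tY_iZ_{i+1}-t(t-1)Y_{i+1}Z_{i+1}.$$
This proves the second claim. ∎

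### 4.2 Evaluation on $P_a$

**Lemma 6.** With $a,e,k$ as in Theorem 2(a), $\mathcal B_kP_a$ equals the right side of (9).

*Proof.* The sign $(-1)^{\operatorname{inv}\mu}$ is the sign of the permutation taking $(y_n,\dots,y_1)$ to $\bar\mu$. Also $\operatorname{inv}\mu_a=\iota_a$. By Lemma 4, the sum over $O(a)$ can be extended to a sum over all of $G$:
$$\mathcal B_kP_a=\frac{(-t)^{p}(-1)^{\iota_a}}{A(\mu_a)}\sum_{\nu^+\prec\lambda}C_{\lambda\nu^+}\widetilde W(\bar\mu_a,\bar\nu)\,x_n^{|\lambda|-|\nu|}v_\nu,\tag{16}$$
where $\widetilde W=\sum_{g\in G}\operatorname{sgn}(g)W_k(gY,Z)$ and $p=n-k$.

*Antisymmetrization.* Colour $Y_i$ by $\epsilon_i$ and $Z_j$ by $\epsilon_{j^*}$. Let $\Omega$ be the product of the factors of $W_k$ that involve two different colours. It is symmetric within each colour, separately in $Y$ and in $Z$. The remaining factors split by colour.

After relabelling, a colour other than $e$ contributes
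$$J=Y_1\cdots Y_m\prod_{i<j\le m}(Z_j-Y_i)(Z_i-tY_j).$$
By counting degrees, its antisymmetrization is $Y_1\cdots Y_m\prod_{i<j}(Y_j-Y_i)$ times a function of $Z$. At $Y=Z$ only the identity permutation contributes. So that function is $\prod_{i<j}(Z_i-tZ_j)$.

The colour $e$ contributes $J\prod_{j\le m}(Z_j-tY_{m+1})$, which has degree $m$ in each of the $m+1$ variables $Y_i$. Evaluating at $Y=(Z_1,\dots,Z_m,0)$ shows in the same way that its antisymmetrization is
$$\prod_{i<j\le m+1}(Y_j-Y_i)\prod_{j\le m}(-Z_j)\prod_{i<j\le m}(Z_i-tZ_j).$$
Therefore
$$\widetilde W=\Omega\prod_{\epsilon_i\ne e}Y_i\prod_{\epsilon_{j^*}=e}(-Z_j)\ {\prod_{i<j}}'(Y_j-Y_i)\ {\prod_{i<j}}'(Z_i-tZ_j),\tag{17}$$
where primes restrict the products to pairs of equal colour.

*Collecting orbits.* Group the $\nu$ in (16) into orbits $O(b)$. Swap adjacent parts $\nu_i<\nu_{i+1}$ of the same colour, and let $\xi=\bar\nu_{i+1}/\bar\nu_i$ before the swap. The coefficient of $E_\nu$ is multiplied by
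$$\frac{\xi-t}{1-t\xi}\cdot(-1)\cdot\frac{1-t\xi}{1-\xi}=\frac{t-\xi}{1-\xi}.$$
The three factors come from (17), the sign, and $B$. This is also the factor by which $A(\nu)$ changes.

Hence the orbit $O(b)$ contributes $P_b$ times the coefficient of $E_{\mu_b}$. As in Lemma 4, $\Omega$ vanishes unless $b\prec a$. Conversely, $b\prec a$ implies $\kappa\prec\lambda$.

*The coefficient.* Let $b\prec a$. For an integer $m$ and $0<\varepsilon<1$,
$$f_l(m+\varepsilon)=\frac{f_l(m)}{1-q^mt^{l+1}},\qquad f_l(m-\varepsilon)=\frac{f_l(m)}{1-q^mt^l},$$
whenever the arguments are nonnegative. Thus $\psi_{a/b}=\psi_{\lambda/\kappa}X/(UV)$, where
$$X=\prod_{i\le j,\ c_i\ne d_j}\Big(1-t^{\chi(c_i>d_j)}\frac{y_i}{z_j}\Big)\prod_{i>j,\ c_i\ne d_j}\Big(1-t^{-\chi(c_i>d_j)}\frac{z_j}{y_i}\Big),$$
$$U=\prod_{i<j,\ c_i\ne c_j}\Big(1-t^{-\chi(c_i<c_j)}\frac{y_i}{y_j}\Big),\qquad V=\prod_{i<j,\ d_i\ne d_j}\Big(1-t^{\chi(d_i>d_j)}\frac{z_i}{z_j}\Big).$$
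Put
$$U'=\prod_{i<j,\ c_i=c_j}(1-y_i/y_j),\qquad V'=\prod_{i<j,\ d_i=d_j}(1-tz_i/z_j).$$
At $(Y,Z)=(\bar\mu_a,\bar\mu_b)$, the definitions give
$$A(\mu_a)\prod_{i<j}(1-y_i/y_j)=t^{\iota_a}UU',\qquad \frac{\prod_{i<j}(1-tz_i/z_j)}{B(\mu_b)}=VV',$$
$$\frac\Omega Q=\frac{t^{\iota_{ba}}X}{\prod_{i\le j,\,c_i=d_j}z_j\ \prod_{i>j,\,c_i=d_j}(-y_i)}.$$

Within a block of $\mu_a$ or $\mu_b$, ranks decrease from left to right. The two primed products in (17) therefore equal
$$U'\prod_{i<j,\ c_i=c_j}(-y_j)\qquad\text{and}\qquad V'\prod_{i<j,\ d_i=d_j}z_j.$$
The sign $(-1)^{n-1}$ in $C_{\lambda\kappa}$ turns the $n-1$ monomial factors of (17) into $\prod_{c_i\ne e}(-y_i)\prod_{d_j=e}z_j$.

Substitute these expressions into (16). The factors $U'$ and $V'$ cancel. The total exponents of $-y_i$ and $z_j$ are $\alpha_i$ and $\beta_j$. So the coefficient is (7). ∎

### 4.3 Completion of the proof

We first show that
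$$\mathcal B_n\Phi_n=\Phi_{n-1}\mathcal B_{n-1}.\tag{18}$$
Write $E_\mu=P_a$ using the colours $0,\frac1n,\dots,\frac{n-1}n$. Then $E_{\pi\mu}=P_{a'}$, where $a'=a+(\frac1n,\dots,\frac1n)$.

By Lemma 6, the same translation $b\mapsto b'$ matches the terms of $\mathcal B_{n-1}E_\mu$ bijectively with those of $\mathcal B_nE_{\pi\mu}$. If $P_b=E_\nu$, then $P_{b'}=E_{\pi\nu}$. The translation preserves $\psi_{a/b}$, the product (8), and the exponent of $x_n$.

Let $r=r_n(\mu)$ and $s=r_{n-1}(\nu)$. The entries $a_r$ and $b_s$ have the largest colour, which becomes the smallest after translation. The statistics change as follows:

| Statistic | $p$ | $\iota_a$ | $\iota_b$ | $\iota_{ba}$ |
|---|---|---|---|---|
| Change | $-1$ | $n+1-2r$ | $n-2s$ | $n+1-r-s$ |

For the last entry, $r-1-\chi(s<r)$ pairs are lost and $n-s-\chi(s<r)$ are gained.

It follows that $\operatorname{wt}(a'/b')=t^{r-s-1}\operatorname{wt}(a/b)$. By (3), $\Phi_nE_\mu=t^{n-r}E_{\pi\mu}$ and $\Phi_{n-1}E_\nu=t^{n-1-s}E_{\pi\nu}$. This proves (18).

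Combining (18) with Lemma 5 gives
$$\mathcal B_n\,x_1T_1\cdots T_{n-1}=x_1\mathcal B_n\,T_1\cdots T_{n-1}.$$
So $\mathcal B_n$ commutes with $x_1$. By Lemma 5 and $T_ix_iT_i=tx_{i+1}$, it also commutes with $x_2,\dots,x_{n-1}$.

Adding $1$ to all entries of $a$ and $b$ preserves the weights for distinct colours, by (8). Hence $\mathcal B_n$ commutes with $x_1\cdots x_n$, and therefore with every Laurent polynomial.

For $\mu=0$ and $k=n$, the only term in Lemma 6 is $b=(a_2,\dots,a_n)$, which has weight $1$. Thus $\mathcal B_n1=1$, and $\mathcal B_n$ is the identity. Lemma 5 now gives $\mathcal B_k=T_{n-1}\cdots T_k$, and Lemma 6 proves (a).

For (b), let $k=w^{-1}(n)$. This index is last in its block. We have $T_w=T_{w'}T_{n-1}\cdots T_k$, where $w'$ is $w$ with the entry $n$ deleted. Apply (a) and induct on $n$, starting from $P_{(a_1)}=x_1^{\lfloor a_1\rfloor}$. ∎

## 5. Proof of Theorem 3

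**(a)** By (5), the $E_\mu$ have coefficients in $\mathbb Z[[q,t]]$. By (6), so do $P_a$ and $T_{n-1}\cdots T_kP_a$. Unitriangularity and (9) then give $\operatorname{wt}(a/b)\in\mathbb Z[[q,t]]$.

The factor $\psi_{a/b}$ is a product of allowed binomials and their inverses, so it is a unit of this ring. The monomial in (7) therefore has nonnegative exponents. Hence the terms of (10) are product terms.

Taking integer parts sends a coloured pattern to an ordinary Gelfand–Tsetlin pattern with top row $\lambda$ and the same monomial. Row $l<n$ has at most $l!$ colourings. This gives the bound $C_nK_{\lambda\theta}$. Summing over $\theta$ and using Weyl's dimension formula gives the total.

**(b)** If $\mu$ has an inversion, then $A(\mu)$ vanishes at $t=0$. So for weakly increasing $\gamma$, equation (6) gives
$$E_\gamma(x;0,0)=P_\lambda(x;0,0)=s_\lambda(x).$$
At $q=t=0$ each product term becomes $0$ or $\pm x^\theta$. At least $K_{\lambda\theta}$ terms are therefore needed.

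**(c)** Put $\mathcal E_\mu=E_\mu(x;1,0)$. At $q=1$, $t=0$, each term of filling type becomes $0$ or $\pm x^\theta$. So the size is at least $\mathcal E_\gamma(1,\dots,1)$. By (5) and monicity, $\mathcal E_\mu(1,\dots,1)\ge1$ for all $\mu\in\mathbb N^n$.

Let $\mu^{[j]}$ be obtained by adding $1$ to the parts of rank at most $j$, and let $e_j$ be the elementary symmetric polynomial. We claim that
$$\mathcal E_{\mu^{[j]}}=e_j\,\mathcal E_\mu.\tag{19}$$
This is an instance of the $q=1$ factorization of Alexandersson and Sawhney [AS]. We include a proof.

For $\mu=0$, it is (14) at $t=0$. Every $\mu\in\mathbb N^n$ is reached from $0$ by moves $\mu\mapsto\pi\mu$ and moves $\mu\mapsto s_i\mu$ with $\mu_i>\mu_{i+1}$. Ranks travel with the parts under these moves, so the moves commute with $\mu\mapsto\mu^{[j]}$. By (2) and (1), they act on $\mathcal E_\mu$ by
$$f\mapsto x_1f(x_2,\dots,x_n,x_1)\qquad\text{and}\qquad f\mapsto(T_i|_{t=0}+1)f.$$
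These operators do not depend on $\mu$, and they commute with multiplication by $e_j$. This proves (19).

If $\lambda_j-\lambda_{j+1}\ge2$, then $\gamma=\mu^{[j]}$ for a composition $\mu$ whose $j$th gap is smaller by one and whose other gaps are unchanged. Apply (19) repeatedly, and use $e_j(1,\dots,1)=\binom nj\ge n$ for $0<j<n$. ∎
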